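# Removing periodic points from families of maps of manifold pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponto's converse to the relative Lefschetz theorem removes the fixed points of one self-map of a manifold pair of codimension at least two. We prove a converse for periodic points of any finite set of periods, for families over a $d$-dimensional complex, and in every codimension, when the ambient manifold has dimension at least $d+3$. The case of an empty submanifold is the conjecture of Malkiewich and Ponto that the fiberwise Fuller trace is a complete obstruction. We also show that codimension $d+2$ is the exact threshold at which the relative problem reduces to two absolute problems.

## 1. Introduction

### Known results

Let $A\subset M$ be closed smooth manifolds of dimension at least 3, with $A$ of codimension at least 2. Ponto [P, Theorem B] proved that a self-map of $(M,A)$ is homotopic, as a map of pairs, to a fixed point free map if and only if its relative Reidemeister trace vanishes. The best related results known to me are the following.

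* **Fixed points of one map of pairs.** Schirmer [S] proved a minimum theorem under a by-passing hypothesis. Zhao [Z] obtained minimum theorems without that hypothesis.
* **Periodic points of one map.** Jezierski [Je1, Je2] proved that a self-map $f$ of a compact manifold of dimension at least 3 is homotopic to a map $g$ with $g^n$ fixed point free if and only if the Nielsen numbers $N(f^k)$, $k\mid n$, vanish. For pairs, Heath, Schirmer and You [HSY] gave lower bounds for the number of periodic points.
* **Fixed points of families.** Klein and Williams [KW1] found a complete obstruction for families over a $d$-dimensional complex with fibers of dimension at least $d+3$.
* **Periodic points of families.** Following [KW2], Malkiewich and Ponto defined the fiberwise Fuller trace. They conjectured that it is a complete obstruction in the same range [MP, Conjecture 1.8]. L. Williams [W] showed that it is strictly stronger than the fiberwise Reidemeister traces of the iterates, and lists completeness as open.

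### Results

Let $M$ be a closed smooth $m$-manifold and $A$ a closed smooth submanifold, possibly empty. Put $O=M\setminus A$. Let $K$ be a CW complex of finite dimension $d$, and let $(E,E_A)\to K$ be a bundle with fiber $(M,A)$ and structure group $\mathrm{Diff}(M,A)$.

Let $f$ be a continuous fiberwise self-map of $(E,E_A)$, with restriction $f_A$ to $E_A$. All homotopies are fiberwise. A *relative* homotopy is a homotopy of maps of pairs.

Let $\Pi$ be a finite set of positive integers closed under taking divisors, such as the divisors of $n$ or $\{1,\dots,n\}$. A map $g$ is **$\Pi$-free** if $g^k$ has no fixed point for any $k\in\Pi$. An *$n$-periodic point* is a fixed point of the $n$th iterate.

In §2 we recall the fiberwise Fuller trace $R_n(f)$. We also define a relative homotopy invariant $R_n(f;O)$, which counts the periodic orbits in the complement of $E_A$.

**Theorem 1.** *Suppose $m\ge d+3$. Then $f$ is relatively homotopic to a $\Pi$-free map if and only if*

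1. *$f_A$ is homotopic to a $\Pi$-free self-map of $E_A$, and*
2. *$R_n(f;O)=0$ for every $n\in\Pi$.*

There is no hypothesis on the dimension or the codimension of $A$.

**Corollary 2 (the Malkiewich–Ponto conjecture).** *Suppose $m\geq d+3$. A fiberwise self-map $f$ of $E$ is homotopic to a map with no $n$-periodic points if and only if $R_n(f)=0$.*

**Corollary 3.** *Suppose $\dim A\ge d+3$. Then $f$ is relatively homotopic to a map with no $n$-periodic points if and only if the relative Fuller trace $\big(R_n(f_A),R_n(f;O)\big)$ vanishes.*

Ponto's theorem is the case of Corollary 3 in which $K$ is a point, $n=1$, and the codimension is at least 2.

**Theorem 4.**

(a) *Suppose $m\ge d+3$ and $A$ has codimension at least $d+2$. Then $f$ is relatively homotopic to a $\Pi$-free map if and only if $f_A\colon E_A\to E_A$ and $f\colon E\to E$ are separately homotopic to $\Pi$-free maps.*

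(b) *For every $d\geq0$ this fails in codimension $d+1$, even with $\Pi=\{1\}$ and $\dim A$ arbitrarily large.*

**Corollary 5.** *Under the hypotheses of Ponto's theorem, $f\colon(M,A)\to(M,A)$ is relatively homotopic to a map with no $n$-periodic points if and only if the relative Reidemeister trace of $f^k$ vanishes for every $k\mid n$.*

I claim no novelty for Theorem 1 when two of the three conditions $d=0$, $\Pi=\{1\}$, $A=\emptyset$ hold; those are the settings of the results above. The proof does not use those results. For $d=0$ the bound on $m$ cannot be lowered, by Jiang's surface examples [Ji].

### Method

As in Hatcher–Quinn [HQ], we embed a null-bordism $W$ of the periodic set and use it to construct a homotopy. As in Jezierski's work, we treat one period at a time and change the map in thin neighborhoods. Iteration causes three difficulties.

* The framing of $W$ must be realized by a derivative of cyclic shape. This is Lemma 7.
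* Cutting off a homotopy makes different points of one orbit see different times. A sign argument controls this in Lemma 8.
* An orbit can leave the support of the homotopy and return to it. Lemma 9 excludes this by counting closed itineraries, which needs only $m>d+2$.

## 2. The invariants

Fix $n$. Let $G=\mathbb Z/n$, with generator $T$. Indices lie in $\mathbb Z/n$, and $T$ acts on tuples by $(Tx)_i=x_{i+1}$. An *$n$-cycle* of $f$ is a tuple $(x_i)$ in one fiber with $f(x_i)=x_{i+1}$.

Let $\Lambda=\Lambda_n(f;O)\to K$ have fiber over $b$
$$\{(x_i,\gamma_i)_{i}:\ x_i\in E_b\setminus E_A,\quad \gamma_i\text{ a path in }E_b\text{ from }f(x_i)\text{ to }x_{i+1}\}.$$
The paths may cross $E_A$. This is an equivariant fibration. For $k\mid n$, the fixed set of the subgroup of index $k$ is $\Lambda_k(f;O)$.

For an equivariant fibration $X\to K$ and a subcomplex $L$, consider the parametrized spectrum whose fibers are the genuine fixed point spectra $(\Sigma_G^\infty X_{b+})^G$. Let $h^q(K,L;X)$ be $\pi_{-q}$ of its spectrum of sections that are trivial over $L$. This is a twisted cohomology theory in $(K,L)$.

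### The trace

Embed $E$ fiberwise smoothly in $K\times\mathbb R^N$. Let $r$ be the retraction of a fiberwise tubular neighborhood. Put $\mathbf R=(\mathbb R^N)^n$.

Let $\hat P\subset K\times \mathbf R$ be the set of $n$-cycles lying outside $E_A$. Assume for now that **$\hat P$ is closed**. On a small invariant neighborhood of $\hat P$ define
$$\psi(v)_{i+1}=v_{i+1}-f(rv_i),\qquad 
\lambda(v)=\Big(rv_i,\ t\mapsto r\big((1-t)f(rv_i)+tv_{i+1}\big)\Big)_i\in\Lambda .$$
The zero set of $\psi$ is $\hat P$. Choose an invariant cutoff function $\chi$ supported in this neighborhood and equal to 1 near $\hat P$. The formula
$$v\longmapsto \frac{\psi(v)}{\chi(v)}\wedge\lambda(v),\tag{1}$$
with value the base point where $\chi=0$, defines a fiberwise $G$-map $S^{\mathbf R}\to S^{\mathbf R}\wedge\Lambda_{b+}$.

Its class in $h^0(K;\Lambda)$ is independent of the choices: cutoffs can be interpolated, and embeddings become isotopic on increasing $N$. It is natural in $K$. Applying naturality to $K\times I$ shows that it is invariant under homotopies whose total set of cycles outside $E_A$ is closed. Throughout, a homotopy is used to identify the groups attached to its two ends.

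For $A=\emptyset$, the class of (1) is the **fiberwise Fuller trace** $R_n(f)$. Indeed, taking $\chi$ to be a function of $\max_i|\psi_i|$ gives the formula of [MP, §2] in each fiber. As in [W, §2], we use this formula as the definition. Its comparison with the bicategorical trace, over compact bases, is in [M, §§7.7, 9.5].

For general $A$, the set $\hat P$ is closed in each of two cases:

* $f_A$ has no $n$-periodic points;
* $f$ is *taut*, meaning that it maps a neighborhood of $E_A$ into $E_A$ (see [Z, P]).

Choose a fiberwise map $c\colon E\to E$, homotopic to the identity rel $E_A$, that collapses a tubular neighborhood of $E_A$ onto $E_A$. Define $R_n(f;O)$ to be the class (1) for the taut map $fc$.

This is a relative homotopy invariant. It does not depend on $c$, since $fc\simeq fcc'\simeq fc'$ through taut maps. If $f_A$ has no $n$-periodic points, the homotopy $fc\simeq f$ shows that $R_n(f;O)$ is given by (1) for $f$ itself. We record three consequences.

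* **(R1)** If $f$ has no $n$-periodic points, then $R_n(f;O)=0$. Take $\chi=0$.
* **(R2)** If $f_A$ has no $n$-periodic points, then the inclusion $\Lambda_n(f;O)\subset\Lambda_n(f;M)$ sends $R_n(f;O)$ to $R_n(f)$.
* **(R3)** If $R_n(f;O)=0$ and $k\mid n$, then $R_k(f;O)=0$. Take fixed points of (1) and of a stable null-homotopy under the subgroup of index $k$, as in [MP].

When $K$ is a point and $n=1$, the class $R_1(f;O)\in\mathbb Z[\pi_0\Lambda_1(f;O)]$ records the indices of the fixed points of a taut map outside $A$. In codimension at least 2, the map $\pi_0\Lambda_1(f;O)\to\pi_0\Lambda_1(f;M)$ is bijective. Then $(R_1(f_A),R_1(f;O))$ is Ponto's relative Reidemeister trace [P, §5].

### The free part

We use two standard facts from equivariant stable homotopy theory; see [LMS].

* **Tom Dieck splitting.** Naturally in the $G$-space $X$,
$$(\Sigma_G^\infty X_+)^G\simeq\bigvee_{H\le G}\Sigma^\infty\big((X^H)_{h(G/H)}\big)_+ .$$
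* **Pontryagin–Thom.** Transverse inverse images identify $\pi_j^G\Sigma_G^\infty(EG\times X)_+$ with $\Omega_j^{\rm fr}(X_{hG})$. This is the bordism group of closed free $G$-manifolds of dimension $j$, equipped with a $G$-map to $X$ and a stable framing of the quotient.

Write $\mathcal H^q(K,L)=h^q(K,L;EG\times\Lambda)$. Under the splitting, $EG\times X\to X$ induces the inclusion of the summand $H=1$. By naturality,
$$\mathcal H^0(K)\longrightarrow h^0(K;\Lambda)\quad\text{is injective.}\tag{2}$$

Suppose that $f_A$ has no $n$-periodic points, that $G$ acts freely on $\hat P$, and that $\hat P$ is empty over $L$. We can then take $\chi$ to vanish over $L$ and to have support in the free part of $\mathbf R$. That free part maps equivariantly to $EG$. So (1) defines a class
$$\omega(f)\in\mathcal H^0(K,L)$$
which maps to $R_n(f;O)$. It is natural, and invariant under homotopies that preserve these three conditions.

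Now let $(K,L)=(D^j,\partial D^j)$. Trivialize the bundle and write $f\colon D^j\times M\to M$. Then
$$\mathcal H^{-q}(D^j,\partial D^j)=\Omega^{\rm fr}_{j+q}(\Lambda_{hG}).$$
If $f$ is smooth near its cycles, put $\mathbf V=\bigoplus_iT_{x_i}M$ at a cycle and define
$$L_f\colon\mathbb R^j\oplus\mathbf V\to\mathbf V,\qquad L_f(\eta,v)_{i+1}=v_{i+1}-df(\eta,v_i).\tag{3}$$
Call $f$ *transverse* if $L_f$ is onto at every cycle.

In that case $\hat P$ is a closed $j$-manifold, and $L_f$ identifies its normal bundle in $D^j\times M^n$ with $\mathbf V$. The resulting isomorphism $T\hat P\oplus\mathbf V\cong\mathbb R^j\oplus\mathbf V$ stably frames $\hat P/G$. The derivative $d\psi$ is the direct sum of $L_f$ and the identity of the normal spaces of $M\subset\mathbb R^N$. Hence this framed manifold, mapped to $\Lambda$ by constant paths, represents $\omega(f)$.

## 3. Reduction to a disc

Let $\Pi'$ be a set of positive integers less than $n$ that contains all proper divisors of $n$. Let $D=D^d$ and $X=\operatorname{int}D\times O$. We regard a map $f\colon D\times M\to M$ also as the self-map $(b,x)\mapsto(b,f(b,x))$.

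Call $f$ *admissible* if $f(D\times A)\subset A$, the map $f$ is $\Pi'$-free, and all its $n$-periodic points lie in $X$. An *admissible homotopy* is a homotopy through admissible maps that is stationary outside $X$.

The complement of $X$ is forward invariant, and being $\Pi'$-free is an open condition. So every sufficiently small deformation of an admissible map that is stationary outside $X$ is admissible.

**Proposition 6.** *Let $m\ge d+3$ and let $f$ be admissible.*

(a) *If $\omega(f)=0$ in $\Omega^{\rm fr}_d(\Lambda_{hG})$, then $f$ is admissibly homotopic to a map with no $n$-periodic points.*

(b) *Suppose $f$ has no $n$-periodic points, and let $\alpha\in\Omega^{\rm fr}_{d+1}(\Lambda_{hG})$. There is an admissible homotopy $F$ from $f$ to a map with no $n$-periodic points such that, as a family over $D\times I$, it has $\omega(F)=\alpha$.*

We prove this in §§4–5. First we deduce the results of §1.

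**Proof of Theorem 1.** Necessity follows from (R1) and homotopy invariance.

For sufficiency, condition 1 and fiberwise homotopy extension let us assume that $f_A$ is $\Pi$-free. All further homotopies are stationary on $E_A$. We treat the elements $n\in\Pi$ in increasing order. So assume that $f$ is $\Pi'$-free, where $\Pi'=\{k\in\Pi:k<n\}$. Then $G$ acts freely on $\hat P$, and (2) gives $\omega(f)=0$ in $\mathcal H^0(K)$.

A homotopy through $\Pi'$-free maps over a subcomplex extends to one over $K$. Indeed, the self-maps of the fibers that extend $f_A$ form a fibration over $K$, so the homotopy extends. The extension is $\Pi'$-free over a neighborhood of the subcomplex, and we cut off its time parameter in that neighborhood.

We now arrange, by induction on $j$, that
$$f\text{ has no }n\text{-periodic points over }K^j,\quad\text{and}\quad\omega(f)=0\in\mathcal H^0(K,K^j).$$
This holds for $j=-1$. Assume it for $j-1$. Then $\omega(f)$ vanishes on each $j$-cell relative to its boundary. Apply Proposition 6(a) on every $j$-cell, and extend the homotopy to $K$. The new class $\omega(f)\in\mathcal H^0(K,K^j)$ maps to zero in $\mathcal H^0(K,K^{j-1})$. By exactness it equals $\delta\alpha$ for some
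$$\alpha\in\mathcal H^{-1}(K^j,K^{j-1})=\prod_{j\text{-cells}}\Omega_{j+1}^{\rm fr}(\Lambda_{hG}).$$

Let $F$ be a homotopy through $\Pi'$-free maps, stationary over $K^{j-1}$, whose ends have no $n$-periodic points over $K^j$. Then
$$\omega(F_1)-\omega(F_0)=\pm\,\delta\,\omega(F|_{K^j\times I})\quad\text{in }\mathcal H^0(K,K^j),$$
with a universal sign. This is the usual difference formula. The three classes are the components of the restriction of $\omega(F)$ to $J=K\times\partial I\cup K^j\times I$, and that restriction has zero coboundary in $\mathcal H^1(K\times I,J)\cong\mathcal H^0(K,K^j)$.

By Proposition 6(b), applied on each cell, we can choose $F$ with $F_0=f$ and $\omega(F|_{K^j\times I})=\mp\alpha$. Then $\omega(F_1)=0$, which completes the inductive step. At $j=d$ the map is $(\Pi'\cup\{n\})$-free. ∎

**Proof of Corollaries 2 and 3.** Let $\Pi$ be the set of divisors of $n$, and use (R3). Corollary 2 is the case $A=\emptyset$. For Corollary 3, apply Corollary 2 to $f_A$ to rewrite condition 1. ∎

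**Proof of Theorem 4.** (a) Necessity is clear. For the converse, deform $f$ relatively so that $f_A$ is $\Pi$-free. For $n\in\Pi$, the class $R_n(f;O)$ maps to $R_n(f)=0$ by (R2).

The inclusion $O\subset M$ is $(d+1)$-connected. In each fiber, $\Lambda_k(f;O)\to\Lambda_k(f;M)$ is the pullback of $O^k\to M^k$ along a fibration, so it too is $(d+1)$-connected. By the tom Dieck splitting, the homotopy fiber of the induced map of fixed point spectra has no homotopy in degrees at most $d$. Since $\dim K=d$, the induced map on $h^0(K;-)$ is injective. Thus $R_n(f;O)=0$, and Theorem 1 applies.

(b) Take $K=S^d$, $M=S^m$ and $A=S^{m-d-1}$, with $m\ge 2d+4$. Start with the map $D^{d+1}\times A\to S^m$ given by $(b,x)\mapsto -x$. Alter it inside a small interior $m$-ball by a generator of $\pi_m(S^m)$. We obtain a map $u$, which we may take smooth, such that $u(b,x)=x$ has an odd number of solutions, all transverse.

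Since the disc is contractible, $u$ extends to a map $\tilde f\colon D^{d+1}\times M\to M$ that is antipodal over one boundary point. Take $\tilde f$ smooth, with transverse fixed point set over the disc and over its boundary. Let $f$ be its restriction over $S^d$. Then $f_A$ is antipodal, and $f$ is homotopic to the constant antipodal family once $A$ is ignored.

The fixed set of $\tilde f$ is a $(d+1)$-manifold whose boundary is the fixed set $P$ of $f$. Its projection to $S^m$ has odd intersection number with $A$. Since $H_{d+1}(S^m;\mathbb Z/2)=0$, it follows that $[P]\ne0$ in $H_d(O;\mathbb Z/2)$.

The class $[P]$ is the image of the fundamental class under the stable map $S^d_+\to O_+$ obtained from $R_1(f;O)$ and the projection $\Lambda\to O$. Hence $R_1(f;O)\neq0$, and $f$ is not relatively homotopic to a fixed point free map. ∎

**Proof of Corollary 5.** The relative Reidemeister trace of $f^k$ vanishes exactly when the ordinary Reidemeister traces of $f^k$ and $f_A^k$ both vanish [P, §§5, 7]. For a single map $g$, the class $R_n(g)$ vanishes exactly when the Reidemeister traces of all $g^k$, $k\mid n$, do [MP, Theorem 1.1 and the discussion after Conjecture 1.8]. Now apply Corollary 2 and Theorem 4(a). ∎

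## 4. Realizing framings by cyclic linear maps

Let $Z$ be a finite free $G$-CW complex. Let $S$ and $U$ be $G$-vector bundles over $Z$ of equal rank. Let $V$ be a vector bundle of rank $m$, with no action. Suppose we are given an equivariant bundle map $\beta\colon S\to U$ and a bundle map $\sigma\colon S\to V$ such that $(\beta,\sigma)\colon S\to U\oplus V$ is injective.

A **jet** is a continuous family of linear maps
$$a_z\colon U_z\oplus V_z\to V_{Tz}\qquad\text{with}\qquad a_z(\beta s,\sigma s)=\sigma(Ts)\quad (s\in S_z).$$
Jets are the sections of an affine bundle.

At a point $z$, write $V_i=V_{T^iz}$ and $a_i=a_{T^iz}$. Use $T$ to identify the fibers of $S$, and those of $U$, along the orbit. Then $S$ is a subspace of each $U\oplus V_i$, and also of $U\oplus\mathbf V$, where $\mathbf V=\bigoplus_i V_i$. Put
$$N_i=(U\oplus V_i)/S,\qquad \mathbf N=(U\oplus\mathbf V)/S.$$
A jet defines an equivariant map between bundles of equal rank,
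$$L_a\colon\mathbf N\to\mathbf V,\qquad L_a(\eta,v)_{i+1}=v_{i+1}-a_i(\eta,v_i).$$
Call $a$ *nondegenerate* if $L_a$ is an isomorphism.

**Lemma 7.** *Suppose $\dim Z\le m-1$. Let $a$ be a nondegenerate jet over an invariant subcomplex $Z_0$, and let $\Phi\colon\mathbf N\to\mathbf V$ be an equivariant isomorphism over $Z$ extending $L_a$. Then $a$ extends to a nondegenerate jet over $Z$ such that $L_a\simeq\Phi$ through equivariant isomorphisms, rel $Z_0$.*

**Proof.** For $n=1$ take $a=\mathrm{pr}_V-\Phi$. Assume $n\ge2$.

By homotopy extension for $\Phi$, we may proceed one orbit of cells at a time. This gives a non-equivariant problem over a disc $\Delta$ of dimension $j\le m-1$, relative to $\partial\Delta$, for $n$ independent maps $a_0,\dots,a_{n-1}$. We allow the bundles $V_i$ to have different ranks, each at least $m$.

Solvability is unchanged if we deform the boundary jet through nondegenerate jets and deform $\Phi$ with it. To see this, extend the deformation to a deformation of a solution, and cut off its time parameter near $\partial\Delta$, using that nondegeneracy is open.

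To *stabilize* the problem at $i$, replace $V_i$ by $V_i\oplus\mathbb Rv$, put $a_i(v)=0$ on $\partial\Delta$, and replace $\Phi$ by $\Phi\oplus1$. The subspace $S$ has no $v$-component.

*Claim 1. If a stabilized problem is solvable, so is the original problem.*

By cyclic symmetry take $i=0$. Let $a$ solve the stabilized problem. Write $a_i'=a_i|_{V_i}$, and put
$$y=a'_{n-2}\cdots a'_0v,\qquad \Theta=a'_{n-1}\cdots a'_0.$$

We first arrange that
$$\Theta v\notin[1,\infty)\,v\quad\text{everywhere on }\Delta.\tag{4}$$
Let $\Omega$ be the open set where $\Theta v$ has nonzero $v$-component. It misses $\partial\Delta$ and contains the compact set where (4) fails. On $\Omega$ we have $(0,y)\notin S$, because $a_{n-1}(S)$ has no $v$-component. So over $\Omega$ there is a continuous functional $\mu$ on $N_{n-1}$ with $\mu(0,y)=1$.

Add $\zeta\otimes\mu$ to $a_{n-1}$, where $\zeta$ is a small section of $V_0\oplus\mathbb Rv$ with compact support in $\Omega$. This changes $\Theta v$ by $\zeta$. The ray in (4) has codimension at least $m>j$, so general position gives (4).

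Let $q$ be the image of $L_a^{-1}v$ in the stabilized $N_0$. Then $q\notin(-\infty,0]\,v$. Indeed, suppose $q=-tv$ with $t\geq0$. Then $L_a^{-1}v$ has a representative $(0,y_0,\dots,y_{n-1})$ with $y_0=-tv$. It satisfies $y_{i+1}=a_i'y_i$ for $i\le n-2$, and $y_0-\Theta y_0=v$. Hence $t>0$ and $\Theta v=(1+1/t)v$, contrary to (4).

So at each point there is a functional $\vartheta$ on $N_0$ with $\vartheta(v)=1$ and $\vartheta(q)>0$. These conditions are convex, and a partition of unity gives a continuous choice. Deform $a_0$ by
$$a_0^t=a_0-t\,a_0(v)\otimes\vartheta,\qquad 0\le t\le1.$$
This is stationary on $\partial\Delta$. Since $L_av=v-a_0(v)$, the determinant formula for a rank one perturbation gives
$$\det(L_a^{-1}L_{a^t})=1+t\,\vartheta(q-v)=1-t+t\,\vartheta(q)>0.$$

We may therefore assume that $a_0(v)=0$. Now $L_av=v$, so $L_a$ is block triangular. We can scale the $v$-component of $a_{n-1}$ to zero through nondegenerate jets. The result is the stabilization of a jet $\bar a$ for the original problem, and $L_{\bar a}\oplus1\simeq\Phi\oplus1$ rel $\partial\Delta$.

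The original bundle $\mathbf V$ has rank $k\ge2m\ge j+2$. So $\pi_jGL_k(\mathbb R)\to\pi_jGL_{k+1}(\mathbb R)$ is injective, and $L_{\bar a}\simeq\Phi$ rel $\partial\Delta$. This proves Claim 1.

*Claim 2. The problem is solvable after finitely many stabilizations.*

For $i=0,\dots,n-2$ in turn, do the following.

1. Extend $a_i$ over $\Delta$, respecting its prescribed values on $S$.
2. Stabilize $V_{i+1}$ to $V_{i+1}\oplus N_i$. The bundle $N_i$ is trivial over $\Delta$.
3. Add to $a_i$ a small positive multiple of the projection $U\oplus V_i\to N_i$.

On $\partial\Delta$ the last operation is a deformation through nondegenerate jets. Afterwards the map $(\eta,v)\mapsto(\eta,a_i(\eta,v))$ is injective: its kernel lies in $S$, and it is injective on $S$.

The composite $c\colon U\oplus V_0\to U\oplus V_{n-1}$ of these maps is injective and carries $S$ onto $S$. So it induces an injection $N_0\to N_{n-1}$.

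Let $L'\colon\mathbf N\to V_1\oplus\dots\oplus V_{n-1}$ consist of the corresponding components of $L_a$. It does not involve $a_{n-1}$, so it is defined over all of $\Delta$. It is onto, and its kernel projects isomorphically to $N_0$. On this kernel the remaining component of $L_a$ is
$$\mathrm{pr}_{V_0}-a_{n-1}c\colon N_0\to V_0.\tag{5}$$
Because $N_0\to N_{n-1}$ is injective, every extension of (5) from $\partial\Delta$ to $\Delta$ is realized by an extension of $a_{n-1}$.

Let $k_0=\operatorname{rank}V_0\geq m$. In suitable trivializations, the isomorphisms $\mathbf N\to\mathbf V$ with last components $L'$ are the invertible matrices $\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)$ with upper left block of size $k_0$. Their inclusion in the general linear group is $(k_0-1)$-connected. Since $j\le k_0-1$, we can deform $\Phi$ rel $\partial\Delta$ into this form.

Extend $a_{n-1}$ so that $L_a$ and $\Phi$ agree on $\ker L'$. The straight line from $L_a$ to $\Phi$ then consists of isomorphisms. This proves Claim 2 and the lemma. ∎

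## 5. Proof of Proposition 6

We prove (a) and (b) together. Fix $M\subset\mathbb R^N$ with tubular retraction $r$. Let $\mathcal P$ be the finite-dimensional space of polynomial maps $\mathbb R^d\times\mathbb R^N\to\mathbb R^N$ of degree at most $n$. Such a map can take arbitrary values at any $n$ distinct points. Let $\kappa_0\geq0$ be a smooth function on $D\times M$ that is positive exactly on $X$.

### Step 1. An embedded bordism

By a small admissible homotopy, make $f$ smooth on $X$. Then replace it by $r(f+\kappa_0p)$ for a small generic $p\in\mathcal P$. The $n$ points of a cycle are distinct, so parametric transversality makes $f$ transverse.

The projection $(b,(x_i))\mapsto(b,x_0)$ embeds $\hat P$ in $X$. Its image $P$ is the set of $n$-periodic points, and $T$ acts on $P$ as $f$. In case (b), $P$ is empty.

In case (a), let $W$ be a null-bordism of $\hat P$. In case (b), let $W$ be a closed manifold representing $\alpha$. In both cases $W$ is a compact free $G$-manifold of dimension $d+1$ with $\partial W=P$. Its map to $\Lambda$ amounts to:

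* an invariant map $\beta\colon W\to D$;
* a map $x\colon W\to O$;
* paths $\gamma_w$ from $f(\beta(w),x(w))$ to $x(Tw)$, constant for $w\in P$.

We deform $e=(\beta,x)$ rel $P$ to a smooth embedding in $X$, keeping $\beta$ invariant and carrying the paths along. Push $\beta$ into $\operatorname{int}D$, and put $\beta\colon W/G\to D$ and $x\colon W\to O$ in general position. The following counts show that $e$ is then an embedding.

* Failure of $de$ to be injective has codimension $m>d+1$. This also holds along $P$, where only the normal derivative is varied.
* For $w,w'$ in different orbits and not both in $P$, the condition $e(w)=e(w')$ has codimension $d+m>2(d+1)$.
* For $w'=T^iw\ne w$ outside $P$, that condition has codimension $m>d+1$.

Attach an open exterior collar to obtain $W^+\supset W$, and extend $e$ to an embedding with $\beta$ invariant. We identify $W^+$ with its image in $X$, and shrink the collar when needed. Let $\hat W\subset\hat W^+\subset D\times M^n$ be the images of $W\subset W^+$ under $w\mapsto(\beta(w),(x(T^iw))_i)$.

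Choose an invariant smooth function $\phi$ on $W^+$ that is negative on $W\setminus P$, positive outside $W$, and vanishes transversally on $P$. In case (b) take $\phi=-1$. Extend $\phi$ to a tubular neighborhood of $W^+$ using the tubular projection.

### Step 2. A local model

Let $V=x^*TM$. Let $\mathbf N^0=(\mathbb R^d\oplus\mathbf V)/TW$ be the normal bundle of $\hat W$, identified with the orthogonal complement of its tangent bundle. Since
$$TW\oplus\mathbf N^0\oplus\mathbb R\cong\mathbb R^{d+1}\oplus\mathbf V,$$
stable framings of $W/G$ correspond to stable isomorphisms $\mathbf N^0\oplus\mathbb R\cong\mathbf V$ over $W/G$. These bundles have rank $nm\ge\dim W+2$, so such isomorphisms destabilize, also relative to the boundary. We obtain an equivariant isomorphism
$$\Phi\colon\mathbf N^0\oplus\mathbb R\partial_s\to\mathbf V.$$

In case (b), choose $\Phi$ to induce the given framing.

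In case (a), let $\nu$ be an invariant vector field along $P$, tangent to $W^+$, with $d\phi(\nu)=1$. The normal bundle of $\hat P$ is $\mathbf N^0\oplus\mathbb R\nu$. The framing of $P/G$ extends over $W/G$. So we can choose $\Phi$ to restrict to $L_f$ on $P$, with $\partial_s$ identified with $\nu$.

Apply Lemma 7 with $Z=W$, $Z_0=\emptyset$, $S=TW$ and $U=\mathbb R^d\oplus\mathbb R\partial_s$, using the maps $(d\beta,0)$ and $dx$. It gives a nondegenerate jet $a$ with $L_a\simeq\Phi$. We may take $a$ smooth and defined on $W^+$. Write
$$\xi_i=a_i(\partial_s)\in V_{i+1},\qquad L_a(y,s)=L^0y-s\sum_i\xi_i .$$
Here $L^0\colon\mathbf N^0\to\mathbf V$ is injective of corank one.

Let $\ell$ be the unique functional on $\mathbf V$ with $\ell L^0=0$ and $\ell(\sum_i\xi_i)=1$. It is invariant. Its restrictions $\ell_i=\ell|_{V_i}$ satisfy $\ell_i=\ell_{i+1}\circ a_i|_{V_i}$. If one of them vanished, all would. So none vanishes.

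We can therefore choose smooth vectors $\xi'_w\in V_{Tw}$ on which $\ell$ takes the value $1/n$. The linear deformation from $\xi$ to $\xi'$ keeps $\ell(\sum_i\xi_i)=1$, so it is a deformation through nondegenerate jets. Thus we may assume
$$\ell(\xi_i)=1/n\quad\text{for every }i.\tag{6}$$

Using a tubular neighborhood and the exponential map of $M$, choose a smooth $M$-valued map $g(z,s)$, defined near $W\times\{0\}$ in $X\times\mathbb R$, such that
$$g(w,0)=x(Tw),\qquad dg_{(w,0)}=a_w\qquad(w\in W^+).\tag{7}$$

### Step 3. Cycles of the model with unequal times

**Lemma 8.** *For every sufficiently small $\varepsilon>0$ and every smooth $g$ satisfying (7), there is an open neighborhood $\mathcal N$ of $\hat W\times\{0\}$ in $D\times M^n\times\mathbb R^n$ with the following property. Suppose $(b,(x_i),(s_i))\in\mathcal N$, put $z_i=(b,x_i)$, and suppose*
$$x_{i+1}=g(z_i,s_i)\quad\text{for all }i.$$
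*Suppose also that either*

(i) *all $s_i\ge0$, or*

(ii) *$s_i=\theta_i\,\varepsilon\,\phi(z_i)$ with all $\theta_i\in[0,1]$.*

*Then all $s_i=0$ and $(b,(x_i))\in\hat W^+$. The bound on $\varepsilon$ depends on $a$ and $\phi$, but not on the choice of $g$.*

**Proof.** Choose $C_1$ such that, over $W$, the equation $L^0y=\sum_i t_i\xi_i$ implies $|y|\le C_1\max_i|t_i|$. Let $C_2$ be a Lipschitz constant for $\phi$ near $W$. Take $\varepsilon$ with $2\varepsilon C_1C_2<1$.

If no $\mathcal N$ exists, there is a sequence of counterexamples converging to a point of $\hat W\times\{0\}$. For each, let $\delta$ be the distance from $(b,(x_i))$ to $\hat W^+$. Divide its normal displacement from $\hat W^+$, and the vector $(s_i)$, by $\delta+\max_i|s_i|>0$. A subsequence converges to $(y,(t_i))$ with $y\in\mathbf N^0$ and $|y|+\max_i|t_i|=1$.

Taylor's formula and (7) give
$$L^0y=\sum_i t_i\xi_i .$$
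Hence $(t_i)\neq0$. Applying $\ell$ and using (6) gives $\sum_i t_i=0$. So, far along the subsequence, the numbers $s_i$ include both a positive and a negative one. This rules out (i).

In case (ii), the numbers $\phi(z_i)$ then also take both signs. Since $\phi$ is invariant on $W^+$, they differ from one another by at most $2C_2\delta$. Hence $|\phi(z_i)|\le2C_2\delta$ for all $i$. In the limit,
$$\max_i|t_i|\le2\varepsilon C_2|y|\le2\varepsilon C_1C_2\max_i|t_i|,$$
a contradiction. ∎

### Step 4. Matching the model near $P$

This step is needed only in case (a). Near $P$ put $h(z)=g(z,\varepsilon\phi(z))$. Then $h=f$ on $P$. Along $\hat P$,
$$L_h(\nu/\varepsilon)=-\sum_i\xi_i=L_a(\partial_s),\qquad L_h|_{\mathbf N^0}\to L^0\ \text{ uniformly as }\varepsilon\to0.$$
So for small $\varepsilon$, the map $L_h$ is an isomorphism on the normal bundle of $\hat P$, and
$$L_h\simeq L_a|_P\simeq\Phi|_P=L_f$$
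through equivariant isomorphisms. Fix such an $\varepsilon$ that also satisfies Lemma 8. In case (b), fix any $\varepsilon$ satisfying Lemma 8.

We deform $f$ so that it equals $h$ near $P$, without changing $P$ or $f|_P$. Apply Lemma 7 to $(P\times I,P\times\partial I)$, with $S=TP$ and $U=\mathbb R^d$. It joins the jets of $f$ and $h$ by a path of nondegenerate jets, which we may take smooth.

Realize these jets by maps near $P$, using the exponential map. At the two ends, join maps with the same jet by straight lines followed by $r$. This gives a piecewise smooth path $f_t$ of smooth maps near $P$, from $f$ to $h$. All of them equal $f$ on $P$ and have nondegenerate jets there. By compactness there are $c,C>0$ such that, near $\hat P$ and $P$ respectively,
$$\max_i|x_{i+1}-f_t(b,x_i)|\ge c\operatorname{dist}\big((b,(x_i)),\hat P\big),\tag{8}$$
$$|f_t(z)-f_{t'}(z)|\le C|t-t'|\operatorname{dist}(z,P).\tag{9}$$

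Subdivide $I$ into intervals $[t_k,t_{k+1}]$ of length less than $c/C$, on each of which the path is smooth. Suppose the current map equals $f_{t_k}$ on a neighborhood $U_k$ of $P$. Deform it there by
$$z\longmapsto f_{t_k+\tau\chi(z)(t_{k+1}-t_k)}(z),\qquad0\le\tau\le1,$$
where $\chi$ is a smooth cutoff equal to 1 near $P$.

If the support of $\chi$ is close enough to $P$, every orbit segment of length $n$ that starts in it stays in $U_k$ and close to an orbit in $P$. Such a segment cannot close up in fewer than $n$ steps. If it closes up in $n$ steps, then (8) and (9) force it to lie in $P$. Orbits that miss the support are unchanged.

After finitely many such admissible homotopies we have $f=h$ near $P$, with the same periodic set $P$. We carry the paths $\gamma_w$ along. They remain constant on $P$.

### Step 5. A generic homotopy along $W$

Put
$$Y=\big(\{0\}\times D\times M\big)\cup(I\times W),\qquad 
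\Gamma=(\{1\}\times W)\cup(I\times P),$$
and $s(u,z)=(1-u)\varepsilon\phi(z)$.

Define $H\colon Y\to M$ by $H(0,z)=f(z)$ and $H(u,w)=\gamma_w(u)$. Extend it over $I\times\mathcal U$ for a neighborhood $\mathcal U\subset X$ of $W$. It agrees with $g(z,s(u,z))$ on $\Gamma$, and also at $u=0$ near $P$.

By interpolation through $r$ and smooth approximation, change $H$ slightly, without changing it at $u=0$ or on $\Gamma$, so that it is smooth on $I\times\mathcal U$ and
$$H(u,z)=g(z,s(u,z))\quad\text{on an open neighborhood }\mathcal G\text{ of }\Gamma.\tag{10}$$
Note that $H(u,w)=x(Tw)$ for $(u,w)\in\Gamma$.

Use a partition of unity to patch the function $\operatorname{dist}(z,W^+)^2+s(u,z)^2$ near $\Gamma$ with $\kappa_0(z)$ elsewhere. This gives a smooth function $\kappa(u,z)\ge0$ that vanishes for $z\notin X$. Its zero set in $Y\cap(I\times X)$ is exactly $\Gamma$. For small $p\in\mathcal P$ put
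$$H^p(u,z)=r\big(H(u,z)+\kappa(u,z)\,p(z)\big).$$

After shrinking $\mathcal G$, this satisfies (10) with $g$ replaced by
$$g^p(z,s)=r\Big(g(z,s)+\big(\operatorname{dist}(z,W^+)^2+s^2\big)p(z)\Big),$$
and $g^p$ still satisfies (7).

The map $f^p=H^p(0,\cdot)$ is admissibly homotopic to $f$ through the maps $f^{\tau p}$, $0\le\tau\le1$. For small $p$, all these maps have $n$-periodic set exactly $P$. Near $\hat P$ this follows from (8), since $\kappa$ vanishes on $I\times P$. Elsewhere it follows from compactness.

A *closed walk* of length $k$ is a sequence of *steps* $(u_i,z_i)\in Y$, $i\in\mathbb Z/k$, with $z_i=(b,x_i)$ for a common $b$, such that $x_{i+1}=H^p(u_i,z_i)$. The times $u_i$ are independent of one another.

**Lemma 9.** *For almost every small $p$, each closed walk of length $k\le n$ with some $z_i\in W$ has length $n$ and has all its steps in $\Gamma$.*

**Proof.** First consider *simple* walks, those whose points $z_i$ are distinct. Suppose such a walk meets $W$ and has a step outside $\Gamma$. Call the steps outside $\Gamma$ *free*. All $z_i$ lie in $X$, since a walk that leaves $X$ never returns. There are two types of free step:

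* type I: $(u,z)\in[0,1)\times(W\setminus P)$;
* type II: $u=0$ and $z\in X\setminus W$.

A step in $\Gamma$ takes $w\in W$ to $Tw\in W$. So the first free step at or after a point of $W$ has type I.

List the free steps in cyclic order as $(u_\alpha,z_\alpha)$, $\alpha\in\mathbb Z/q$. Let $q_1\ge1$ be the number of type I. Let $j_\alpha$ be the number of steps in $\Gamma$ between the free steps $\alpha$ and $\alpha+1$. It is zero if step $\alpha+1$ has type II. Then
$$H^p(u_\alpha,z_\alpha)=\mathrm{pr}_M\big(T^{-j_\alpha}z_{\alpha+1}\big)\qquad(\alpha\in\mathbb Z/q),\tag{11}$$
where $T^0$ is the identity.

Fix $q$, the types, and the numbers $j_\alpha$. There are finitely many choices. Consider all tuples of free steps of these types such that the $z_\alpha$ are distinct, and the type II points have the same $D$-coordinate as one chosen type I point. We impose no relation between the $D$-coordinates of the type I points. These tuples form a manifold, possibly with corners, of dimension
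$$q_1(d+2)+(q-q_1)m<qm,$$
because $m\ge d+3$.

The function $\kappa$ is positive at each free step, and the values $p(z_\alpha)$ can be varied independently. Hence (11) is a transverse system of $qm$ equations in the tuple and $p$ together. By Sard's theorem it has no solution for almost every $p$.

For such $p$, every simple closed walk of length at most $n$ that meets $W$ has all its steps in $\Gamma$. It is therefore a $T$-orbit, and has length $n$.

Finally, take any closed walk of length $k\le n$ through a point $w\in W$. Among closed walks through $w$ made from its steps, a shortest one is simple. That walk has $n$ distinct steps, all in $\Gamma$. So $k=n$, and these are all the steps of the original walk. ∎

Fix such a $p$, and rename $H^p,g^p,f^p$ as $H,g,f$. Let $\mathcal N$ be given by Lemma 8 for this $g$. The paths $H(\cdot,w)$ still represent the given map $W\to\Lambda$ up to equivariant homotopy.

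### Step 6. Cutting off

Let $\rho\colon D\times M\to[0,1]$ be smooth, equal to 1 near $W$, and supported in $\mathcal U$. Define
$$F_t(z)=H(t\rho(z),z),\qquad0\le t\le1.$$
We claim that if the support of $\rho$ is close enough to $W$, then for every $t$:

1. $F_t$ is $\Pi'$-free;
2. for every $n$-cycle $z_i=(b,x_i)$ of $F_t$, putting $u_i=t\rho(z_i)$ and $s_i=s(u_i,z_i)$, we have $(u_i,z_i)\in\mathcal G$ for all $i$ and $(b,(x_i),(s_i))\in\mathcal N$.

Suppose not. Take cutoffs whose supports shrink to $W$, and offending cycles of one fixed length $k\in\Pi'\cup\{n\}$. A subsequence of the tuples $(u_i,z_i)$ converges to a closed walk in $Y$ of length $k$.

If this walk missed $W$, it would be a $k$-cycle of $f$ outside $P$, and there are none. So by Lemma 9 it has length $n$ and all its steps lie in $\Gamma$. It thus gives a point of $\hat W\times\{0\}$. Since $\mathcal G$ and $\mathcal N$ are open, the cycles far along the subsequence satisfy statement 2. This contradiction proves the claim.

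Fix such a $\rho$. The homotopy $F$ is admissible. By (10) and Lemma 8(ii), with $\theta_i=1-u_i$,
$$\text{every }n\text{-cycle of }F_t\text{ lies in }\hat W^+\text{ and has all }s_i=0.\tag{12}$$

### Step 7. The final push

Let $Q$ be the compact set of $n$-periodic points of $F_1$. By (12), $Q\subset W^+$. By statement 2 and (10), near $Q$ we have
$$F_1(z)=g(z,\bar s(z)),\qquad \bar s=(1-\rho)\,\varepsilon\phi .$$
The function $\bar s$ vanishes near $W$, and $\phi>0$ near each point of $W^+\setminus W$. So $\bar s\ge0$ on a neighborhood of $Q$.

Choose a smooth cutoff $\chi$, equal to 1 near $Q$, supported in an open set where this formula for $F_1$ and this inequality both hold. For $t$ slightly larger than 1, put
$$F_t(z)=g\big(z,\ \bar s(z)+(t-1)\varepsilon\chi(z)\big)$$
on that open set, and $F_t=F_1$ elsewhere.

For $t-1$ small these maps are admissible. By compactness, any $n$-cycle of $F_t$ is close to an $n$-cycle of $F_1$. It therefore lies where $\chi=1$, and gives a solution in $\mathcal N$ with
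$$s_i=\bar s(z_i)+(t-1)\varepsilon>0\quad\text{for all }i.$$
Lemma 8(i) forbids this. Hence there is $t_1>1$ such that $F_t$ has no $n$-periodic points for $1<t\le t_1$. **This proves (a).**

In case (b) we have $\phi=-1$ and $W^+=W$. The preliminary homotopies had no $n$-periodic points. By (12), neither does $F_t$ for $t<1$. So the set of $n$-cycles of the whole homotopy is exactly $\hat W\times\{1\}$.

Near $W\times\{1\}$,
$$F_t(z)=g(z,(t-1)\varepsilon).$$
Thus $F$ is transverse, and its linearization (3) is $L_a$ with $\partial_s$ rescaled by $\varepsilon>0$. Since $L_a\simeq\Phi$, the induced framing of $W/G$ is the given one.

Finally, $\rho=1$ on $W$. So for $0\le t\le 1$ the paths $H(\cdot,w)|_{[t,1]}$ run from $F_t(w)$ to $x(Tw)$. They define an equivariant homotopy in $\Lambda_n(F;O)$ from the given map on $W$ to the map by constant paths. Hence $\omega(F)=\alpha$. **This proves (b).** ∎
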